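\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[A short proof of global estimates]{A short proof of the global estimates\\
for the fundamental solution\\ of homogeneous H\"ormander operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=\sum_{j=1}^m X_j^2$, where the $X_j$ are H\"ormander vector fields on
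$\R^n$ of degree $1$ for a family of dilations. Biagi, Bonfiglioli and Bramanti
proved upper and lower bounds for the global fundamental solution $\Gamma$ of
$\LL$, together with representation formulas and upper bounds for all its
$X$-derivatives. We give a short proof of their whole theorem. It uses neither
the Nagel--Stein--Wainger theorem on the volume of balls nor S\'anchez-Calle's
theorem on lifted balls. Both are replaced by the computation of the volume of a
central section of an ellipsoid. For $n=2$ the argument also gives matching
upper and lower bounds, valid for all pairs of distinct points.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper is concerned with the operators
\[
 \LL=X_1^2+\cdots+X_m^2\qquad\text{on $\R^n$},
\]
built on H\"ormander vector fields which are homogeneous under a family of
dilations, but are not left invariant for a group law on $\R^n$. The model is the
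Grushin operator $\partial_{x_1}^2+x_1^2\,\partial_{x_2}^2$ in the plane.

The local size of the kernels attached to a sum of squares is described by the
work of Rothschild and Stein \cite{RS}, Nagel, Stein and Wainger \cite{NSW}, and
S\'anchez-Calle \cite{SC}. In the homogeneous case, Biagi and Bonfiglioli
\cite{BB} constructed a global fundamental solution $\Gamma$ from Folland's
lifting \cite{Fo77}. Biagi, Bonfiglioli and Bramanti \cite{BBB} then estimated
$\Gamma$ and its derivatives in terms of the Carnot--Carath\'eodory distance. Our
purpose is to give an elementary proof of the main theorem of \cite{BBB}.
\medskip

The assumptions on the smooth vector fields $X=\{X_1,\ldots,X_m\}$ are those of
\cite{BBB}.
\begin{itemize}
\item[\textbf{(H.1)}] There are dilations
 $\delta_\lambda(x)=(\lambda^{\sigma_1}x_1,\ldots,\lambda^{\sigma_n}x_n)$, with
 $1=\sigma_1\le\cdots\le\sigma_n$, such that
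 $X_j(f\circ\delta_\lambda)=\lambda\,(X_jf)\circ\delta_\lambda$ for all $j$, all
 $\lambda>0$ and all smooth $f$.
\item[\textbf{(H.2)}] The $X_j$ are linearly independent as vector fields, and
 the values at $0$ of the elements of the Lie algebra $\mathrm{Lie}(X)$ which
 they generate span $\R^n$.
\item[\textbf{(H.3)}] $q:=\sigma_1+\cdots+\sigma_n>2$ and
 $N:=\dim\mathrm{Lie}(X)>n\ge2$.
\end{itemize}
Put $p=N-n$, and let $\pi:\R^N=\R^n\times\R^p\to\R^n$ be the projection. The
objects to be estimated are defined by the following existence theorem.

\begin{ThmA}[\cite{BB}; for (2) see \cite{Fo75} and {\cite[\S5.3]{BLU}}]
Assume \emph{(H.1)--(H.3)}.

\emph{(1).} There is a homogeneous Carnot group $\G=(\R^N,*,D_\lambda)$, of
homogeneous dimension $Q>q$, whose Lie algebra is generated by left invariant
vector fields $\tX_1,\ldots,\tX_m$ which are $D_\lambda$-homogeneous of degree
$1$ and satisfy $\tX_j(f\circ\pi)=(X_jf)\circ\pi$ for all $f\in C^\infty(\R^n)$.

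\emph{(2).} Let $\Gamma_\G$ be the fundamental solution of $\sum_j\tX_j^2$ with
pole at $0$ which vanishes at infinity. On $\G\setminus\{0\}$ it is smooth,
positive, $D_\lambda$-homogeneous of degree $2-Q$, and invariant under the
inversion $\iota$ of $\G$.

\emph{(3).} The function
\begin{equation}\label{eq:Gamma}
 \Gamma(x;y):=\int_{\R^p}\Gamma_\G\big((x,0)^{-1}*(y,\eta)\big)\,\dd\eta
 \qquad(x\ne y)
\end{equation}
is smooth off the diagonal, and $-\LL\,\Gamma(x;\cdot)$ is the Dirac mass at $x$.
\end{ThmA}

The distance $d(x,y)$ is the infimum of the numbers $\rho>0$ for which $x$ is
joined to $y$ by an absolutely continuous curve $\gamma:[0,1]\to\R^n$ with
\begin{equation}\label{eq:control}
 \gamma'=\textstyle\sum_{j}a_j\,X_j(\gamma)\quad\text{a.e.},\qquad
 \text{$a_j$ measurable},\quad|a_j|\le\rho .
\end{equation}
We write $B(x,\rho)=\{y:d(x,y)<\rho\}$, and $|E|$ for the Lebesgue measure of a
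set $E$. For a multi-index $I=(i_1,\ldots,i_\ell)$, of length $|I|=\ell\geq 1$, let
$X_{[I]}=[\cdots[X_{i_1},X_{i_2}],\ldots,X_{i_\ell}]$. As in \cite{NSW}, set
\begin{equation}\label{eq:fk}
 f_k(x):=\sum_{|I_1|+\cdots+|I_n|=k}
 \big|\det\big(X_{[I_1]}(x),\ldots,X_{[I_n]}(x)\big)\big|,\qquad
 \Lambda(x,\rho):=\sum_{k\ge n}f_k(x)\,\rho^k .
\end{equation}
A constant is \emph{structural} if it depends only on the data in (H.1)--(H.3)
and on the lifting, which is fixed throughout. We write $a\lesssim b$ if
$a\le Cb$ with $C$ structural, and $a\approx b$ if $a\lesssim b\lesssim a$.

\begin{theorem}[{\cite[Theorem 1.3]{BBB}}]\label{th:main}
Assume \emph{(H.1)--(H.3)}. In the following statements $x\ne y$ are points of
$\R^n$, and $d$ stands for $d(x,y)$.\smallskip

\emph{(I).} For $s,t\ge1$ and $i_1,\ldots,i_s,j_1,\ldots,j_t\in\{1,\ldots,m\}$,
\begin{align*}
 &X^y_{i_1}\cdots X^y_{i_s}\Gamma(x;y)=\int_{\R^p}
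 \big(\tX_{i_1}\cdots\tX_{i_s}\Gamma_\G\big)\big((x,0)^{-1}*(y,\eta)\big)\,\dd\eta,\\
 &X^x_{j_1}\cdots X^x_{j_t}\Gamma(x;y)=\int_{\R^p}
 \big(\tX_{j_1}\cdots\tX_{j_t}\Gamma_\G\big)\big((y,0)^{-1}*(x,\eta)\big)\,\dd\eta,\\
 &X^x_{j_1}\cdots X^x_{j_t}X^y_{i_1}\cdots X^y_{i_s}\Gamma(x;y)\\
 &\qquad=\int_{\R^p}\Big(\tX_{j_1}\cdots\tX_{j_t}
 \big((\tX_{i_1}\cdots\tX_{i_s}\Gamma_\G)\circ\iota\big)\Big)
 \big((y,0)^{-1}*(x,\eta)\big)\,\dd\eta .
\end{align*}

\emph{(II).} For each $r\ge1$ there is $C_r>0$, independent of $x$ and $y$, such
that
\[
 |Z_1\cdots Z_r\Gamma(x;y)|\le C_r\,\frac{d^{2-r}}{|B(x,d)|}
\]
whenever $Z_1,\ldots,Z_r\in\{X_1^x,\ldots,X_m^x,X_1^y,\ldots,X_m^y\}$. For fixed
$x$, these derivatives tend to $0$ as $|y|\to\infty$.\smallskip

\emph{(III).} If $n>2$, then $\Gamma(x;y)\approx d^2/|B(x,d)|$.\smallskip

\emph{(IV).} Let $n=2$. To each compact $K\subset\R^2$ correspond
$c_1,c_2,R_1,R_2>0$ such that
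\begin{equation}\label{eq:IVa}
 c_1\log\frac{R_1}{d}\le\Gamma(x;y)\le
 c_2\,\frac{d^2}{|B(x,d)|}\,\log\frac{R_2}{d}\qquad(x,y\in K).
\end{equation}
To each $x\in\R^2$ correspond $\gamma_1(x),\gamma_2(x)>0$ and
$\varepsilon(x)\in(0,1)$ such that
\begin{equation}\label{eq:IVb}
 \gamma_1(x)\,F(x,y)\le\Gamma(x;y)\le\gamma_2(x)\,F(x,y)
 \qquad(d<\varepsilon(x)),
\end{equation}
where
\[
 F(x,y)=\begin{cases}\log(1/d)&\text{if $f_2(x)>0$},\\
 d^2/|B(x,d)|&\text{if $f_2(x)=0$}.\end{cases}
\]
When $f_2(x)=0$, one can take $\varepsilon(x)=1/2$ and $\gamma_1$ independent of
$x$, and $F(x,y)$ is comparable to $d^{2-k}$ as $y\to x$, for some
$k=k(x)\in\{3,\ldots,q\}$.\smallskip

\emph{(V).} In every dimension $n\ge2$, $\Gamma(x;y)\to\infty$ as $y\to x$.
\end{theorem}

\begin{remark}
We deduce (III), (IV) and (V) from the single estimate
\begin{equation}\label{eq:master}
 \Gamma(x;y)\approx\int_{d(x,y)}^\infty\frac{\rho\,\dd\rho}{\Lambda(x,\rho)}
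 \qquad(x\ne y,\ n\ge2).
\end{equation}
For $n=2$ this integral can be evaluated up to structural constants. The result,
Theorem \ref{th:plane}, is a global two-sided bound which sharpens (IV).
\end{remark}

We now compare our argument with the earlier ones. The proof in \cite{BBB} rests
on two deep local theorems. One is the estimate
$|B(x,\rho)|\approx\Lambda(x,\rho)$ of \cite[Theorem 1]{NSW}. The other is the
estimate of the slices of lifted balls in \cite[Theorem 4]{SC}, whose proof has
to be re-examined for Folland's lifting. After globalizing both by dilation, the
authors of \cite{BBB} split the integral \eqref{eq:Gamma} and use separate dyadic
arguments for the upper and lower bounds. For (I) they integrate by parts in
$\eta$, and construct a change of variables from the explicit coordinates of
$\G$. Biagi and Bramanti have recently extended this scheme to operators of
higher order \cite{BBr26}. Another route to $\Gamma$ is to integrate in time the
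Gaussian bounds for the heat kernel \cite{DS,BBr20}. This gives \eqref{eq:master}
with $|B(x,\rho)|$ in place of $\Lambda(x,\rho)$, and the volume estimate of
\cite{NSW} is then still needed to identify the two.

Here we use neither these two theorems nor heat kernels. The group $\G$ acts on
$\R^n$, and \eqref{eq:Gamma} is an integral over a coset of the stabilizer of
$x$. A right translation moves this coset onto the stabilizer itself, which in
exponential coordinates is a \emph{linear subspace} carrying Lebesgue measure. A
ball of $\G$ is comparable to an ellipsoid in these coordinates. So we only have
to measure a central section of an ellipsoid, and $\Lambda$ comes out of the
Cauchy--Binet formula. This works at all points and scales at once. The volume
estimate of \cite{NSW} is obtained along the way, for our homogeneous vector
fields, and (I) follows by differentiating the right translation. Apart from
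Theorem A, which is needed to state Theorem \ref{th:main}, we quote only the
textbook facts (G.1)--(G.3) below.

Several ingredients have a history. The group action underlies Folland's lifting
\cite{Fo77}. It was used to transfer heat kernel estimates by Maheux \cite{Ma}
on homogeneous spaces, and by Dziuba\'nski and Sikora \cite{DS} for Grushin
operators. Proposition \ref{prop:cov} is a concrete form of the invariance of
the measures on cosets in Weil's integration formula. The translation and Fubini
argument in the proof of Theorem \ref{th:fiber} is a variant of a lemma of
Guivarc'h \cite[Lemme I.1]{Gu}; see \cite[\S2]{EGS} and \cite{EGS2} for its use
in proving that quotients are doubling. The reading of $\Lambda$ as the length
of a vector of minors is familiar from Street \cite{St}. What we believe to be
new is that the computation in Proposition \ref{prop:stab} can replace the
theorems of \cite{NSW,SC} in this problem.

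\section{Notations and a review of known results}\label{sec:notations}

We write $gh$ for $g*h$. The identity of $\G$ is $0$, and the Lie algebra
$\mathfrak g$ is identified with $T_0\G=\R^N$. It is spanned by the commutators
$\tX_{[I]}$, only finitely many of which are nonzero. Let $\|g\|$ be the distance
from $0$ to $g$ defined by \eqref{eq:control} with $\tX_j$ in place of $X_j$, and
let $\tB_\rho=\{g:\|g\|<\rho\}$. For the first two facts below see
\cite[\S\S1.3 and 5.2]{BLU}, and for the third
\cite[Theorems 1.2.1 and 1.2.10]{CG}.
\begin{itemize}
\item[\textbf{(G.1)}] Lebesgue measure on $\G$ is invariant under left and right
 translations and under $\iota$. Each $D_\lambda$ is an automorphism of $\G$, and
 a linear map of determinant $\lambda^Q$.
\item[\textbf{(G.2)}] The function $\|\cdot\|$ is continuous and vanishes only at
 $0$. It satisfies $\|g^{-1}\|=\|g\|$, $\|gh\|\le\|g\|+\|h\|$ and
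 $\|D_\lambda g\|=\lambda\|g\|$. Thus the sets $\tB_\rho=D_\rho\tB_1$ are bounded
 and form a basis of neighborhoods of $0$.
\item[\textbf{(G.3)}] The exponential map of a connected, simply connected
 nilpotent Lie group is a diffeomorphism. It carries Lebesgue measure on the Lie
 algebra to a bi-invariant Haar measure.
\end{itemize}

\subsection*{The action of $\G$ on $\R^n$}
By Theorem A-(1), each $\widetilde Y=\sum a_I\tX_{[I]}\in\mathfrak g$ is
$\pi$-related to $Y=\sum a_IX_{[I]}$. Hence
$\tau\mapsto\pi(z\exp(\tau\widetilde Y))$ is the integral curve of $Y$ issuing
from $\pi(z)$, and it depends on $z\in\G$ only through $\pi(z)$. Since $\exp$ is
onto, the formula
\[
 x\cdot g:=\pi(zg),\qquad\text{for any $z\in\G$ with $\pi(z)=x$},
\]
defines a smooth right action of $\G$ on $\R^n$, and
$x\mapsto x\cdot\exp(\tau\widetilde Y)$ is the flow of $Y$. \emph{This action
preserves Lebesgue measure.} Indeed, $\operatorname{div}X_{[I]}$ is smooth on
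$\R^n$ and $\delta_\lambda$-homogeneous of degree $-|I|<0$, so it is zero.

Given bounded controls $a_j$, the solution of $\gamma'=\sum a_j\tX_j(\gamma)$,
$\gamma(0)=0$, exists on $[0,1]$ by left invariance. The curve
$x\cdot\gamma=\pi((x,0)\gamma)$ is the unique solution of \eqref{eq:control} with
the same controls which starts at $x$. Therefore
\begin{equation}\label{eq:dist}
 d(x,y)=\inf\{\|g\|:x\cdot g=y\},\qquad B(x,\rho)=x\cdot\tB_\rho .
\end{equation}
In particular $d(x,y)\le\|(x,0)^{-1}(y,0)\|$, so $d$ is bounded on compact sets
and $d(x,y)\to0$ as $y\to x$. Moreover the balls $B(x,\rho)$ are open and
bounded, so $d(x,y)\to\infty$ as $|y|\to\infty$.

\subsection*{The polynomial $\Lambda$}
By (H.1) we have
$X_{[I]}(\delta_\lambda x)=\lambda^{-|I|}\delta_\lambda(X_{[I]}(x))$, whence
$f_k\circ\delta_\lambda=\lambda^{q-k}f_k$. Being continuous, $f_k$ vanishes
identically if $k>q$, and vanishes at $0$ if $k<q$. By (H.2), it follows that $q$
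is an integer and that $f_q$ is a positive constant. Let
\[
 \nu(x):=\min\{k:f_k(x)>0\}\in\{n,\ldots,q\}.
\]
Comparing term by term, we get for $\rho>0$ and $\lambda\ge1$
\begin{equation}\label{eq:growth}
 \lambda^{\nu(x)}\Lambda(x,\rho)\le\Lambda(x,\lambda\rho)\le
 \lambda^q\Lambda(x,\rho),\qquad\Lambda(x,\rho)\ge f_q\,\rho^q .
\end{equation}

\section{Integration along the fibers}\label{sec:fibers}

For $x,y\in\R^n$, the map $\eta\mapsto(x,0)^{-1}(y,\eta)$ is a diffeomorphism of
$\R^p$ onto the closed submanifold $\{g\in\G:x\cdot g=y\}$. Let $\mu_{x,y}$ be
the image of Lebesgue measure under this map. It is a Radon measure on $\G$, and
we put
\[
 Tu(x,y):=\int_\G u\,\dd\mu_{x,y}
 =\int_{\R^p}u\big((x,0)^{-1}(y,\eta)\big)\,\dd\eta .
\]
Thus $\Gamma=T\Gamma_\G$. By Fubini's theorem and the substitution
$(y,\eta)=(x,0)g$,
\begin{equation}\label{eq:fubini}
 \int_{\R^n}Tu(x,y)\,\varphi(y)\,\dd y=\int_\G u(g)\,\varphi(x\cdot g)\,\dd g
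\end{equation}
if $u$ and $\varphi$ are nonnegative Borel functions, or are continuous with
compact support. This section is devoted to the following result.

\begin{theorem}\label{th:fiber}
For all $x\in\R^n$ and $\rho>0$,
\begin{equation}\label{eq:volume}
 |B(x,\rho)|\approx\Lambda(x,\rho).
\end{equation}
For $\alpha\le2$ and all $x\ne y$, with constants depending also on $\alpha$,
\begin{equation}\label{eq:fiber}
 \int_\G\|g\|^{\alpha-Q}\,\dd\mu_{x,y}(g)\approx
 \int_{d(x,y)}^\infty\frac{\rho^{\alpha-1}}{\Lambda(x,\rho)}\,\dd\rho<\infty .
\end{equation}
\end{theorem}

It follows from two propositions. The first relates the different fibers, and
the second measures the fiber through the identity.

\begin{proposition}\label{prop:cov}
For $x,y\in\R^n$ and $h\in\G$, the measures $\mu_{x,y\cdot h}$ and $\mu_{y,x}$
are the images of $\mu_{x,y}$ under $g\mapsto gh$ and under $\iota$,
respectively. Equivalently, setting $u_h(g)=u(gh)$, we have
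\begin{align}
 Tu(x,y\cdot h)&=Tu_h(x,y),\label{eq:right}\\
 Tu(x,y)&=T(u\circ\iota)(y,x),\label{eq:swap}
\end{align}
whenever $u$ is a nonnegative Borel function or the integrals converge
absolutely.
\end{proposition}

\begin{proposition}\label{prop:stab}
For all $x\in\R^n$ and $\rho>0$, we have
$\mu_{x,x}(\tB_\rho)\approx\rho^Q/\Lambda(x,\rho)$.
\end{proposition}

We first derive the theorem from these.

\begin{proof}[Proof of Theorem \ref{th:fiber}]
We claim that, for all $x,y\in\R^n$ and $\rho>0$,
\begin{equation}\label{eq:sandwich}
 \mu_{x,y}(\tB_\rho)\;\lesssim\;
 \frac{\rho^Q}{\Lambda(x,\rho)}\,\mathbf 1_{\{d(x,y)<\rho\}}
 \;\lesssim\;\mu_{x,y}(\tB_{2\rho}).
\end{equation}
If $d(x,y)\ge\rho$, the first two members vanish, by \eqref{eq:dist}. Otherwise
$y=x\cdot h$ with $\|h\|<\rho$, and $\mu_{x,y}(E)=\mu_{x,x}(Eh^{-1})$ for every
Borel set $E$, by \eqref{eq:right}. The triangle inequality gives
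$\tB_\rho h^{-1}\subset\tB_{2\rho}$ and $\tB_\rho\subset\tB_{2\rho}h^{-1}$, so
\[
 \mu_{x,y}(\tB_\rho)\le\mu_{x,x}(\tB_{2\rho}),\qquad
 \mu_{x,x}(\tB_\rho)\le\mu_{x,y}(\tB_{2\rho}).
\]
The claim now follows from Proposition \ref{prop:stab} and \eqref{eq:growth}.

Integrate \eqref{eq:sandwich} in $y$. By \eqref{eq:fubini} with $\varphi=1$, the
outer members give $|\tB_1|\rho^Q$ and $|\tB_1|(2\rho)^Q$, while the middle one
gives $\rho^Q|B(x,\rho)|/\Lambda(x,\rho)$. This proves \eqref{eq:volume}.

Next, integrate \eqref{eq:sandwich} against $\rho^{\alpha-Q-1}\dd\rho$. For
$c=1,2$, Tonelli's theorem gives
\[
 \int_0^\infty\mu_{x,y}(\tB_{c\rho})\,\rho^{\alpha-Q-1}\,\dd\rho
 =\frac{c^{Q-\alpha}}{Q-\alpha}\int_\G\|g\|^{\alpha-Q}\,\dd\mu_{x,y}(g).
\]
This proves the equivalence in \eqref{eq:fiber}. Its right-hand side is finite
because $\Lambda(x,\rho)\ge f_q\rho^q$ and $\alpha\le2<q$.
\end{proof}

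It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Since the measures are Radon, it suffices to prove \eqref{eq:right} and
\eqref{eq:swap} for $u\in C_c(\G)$. For such $u$ the function $Tu$ is continuous
on $\R^n\times\R^n$, because the condition
$(y,\eta)\in(x,0)\operatorname{supp}u$ keeps $\eta$ bounded when $x$ is bounded.
So both identities can be checked against test functions.

We use \eqref{eq:fubini}, (G.1), and the invariance of Lebesgue measure under the
action. For $\varphi\in C_c(\R^n)$,
\begin{align*}
 \int Tu(x,y\cdot h)\,\varphi(y)\,\dd y
 &=\int Tu(x,y)\,\varphi(y\cdot h^{-1})\,\dd y
 =\int u(g)\,\varphi(x\cdot gh^{-1})\,\dd g\\
 &=\int u(gh)\,\varphi(x\cdot g)\,\dd g=\int Tu_h(x,y)\,\varphi(y)\,\dd y .
\end{align*}
For $\Phi\in C_c(\R^n\times\R^n)$, we substitute $x=y\cdot g^{-1}$ for fixed $g$,
and then replace $g$ by $g^{-1}$:
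\begin{align*}
 \iint Tu(x,y)\,\Phi(x,y)\,\dd y\,\dd x
 &=\iint u(g)\,\Phi(x,x\cdot g)\,\dd x\,\dd g\\
 &=\iint u(g^{-1})\,\Phi(y\cdot g,y)\,\dd y\,\dd g\\
 &=\iint T(u\circ\iota)(y,x)\,\Phi(x,y)\,\dd x\,\dd y .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Fix $x$, and let $A:\mathfrak g=\R^N\to\R^N$ be the differential at $0$ of the
left translation by $(x,0)$. By (G.1), left invariance and Theorem A-(1),
\begin{equation}\label{eq:A}
 |\det A|=1,\qquad
 \pi\big(A\tX_{[I]}\big)=\pi\big(\tX_{[I]}(x,0)\big)=X_{[I]}(x).
\end{equation}

\emph{Step 1: $\mu_{x,x}$ in exponential coordinates.}
The stabilizer $H=\{g:x\cdot g=x\}$ is a closed subgroup of $\G$, and
$\phi(\eta)=(x,0)^{-1}(x,\eta)$ is a diffeomorphism of $\R^p$ onto $H$. So $H$ is
a connected, simply connected nilpotent group. We have $\phi(0)=0$ and
$\dd\phi_0(\eta)=A^{-1}(0,\eta)$, so the Lie algebra of $H$ is
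$A^{-1}(\{0\}\times\R^p)$. By (G.3), the map
\[
 \psi(\eta)=\exp\big(A^{-1}(0,\eta)\big)
\]
is a second diffeomorphism of $\R^p$ onto $H$, and it carries Lebesgue measure to
a Haar measure of $H$. The map $\phi$ carries Lebesgue measure to $\mu_{x,x}$,
which is a right Haar measure of $H$ by \eqref{eq:right}. By uniqueness the two
measures are proportional, that is, $\phi^{-1}\circ\psi$ has constant Jacobian.
The constant is $1$, because $\psi(0)=\phi(0)$ and $\dd\psi_0=\dd\phi_0$. Since
$\exp$ is injective on $\mathfrak g$, we conclude that
\begin{equation}\label{eq:linear}
 \mu_{x,x}(\exp U)=\big|\{\eta\in\R^p:(0,\eta)\in AU\}\big|
 \qquad\text{for every open $U\subset\mathfrak g$}.
\end{equation}

\emph{Step 2: sections of ellipsoids.}
Let $E=\{\mathcal Q<1\}$, where $\mathcal Q$ is a positive definite quadratic
form on $\R^n\times\R^p$, and let $E_0=\{\eta:(0,\eta)\in E\}$. Completing the
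square, write
\[
 \mathcal Q(v,\eta)=\mathcal Q_1(v)+\mathcal Q_2(\eta-Lv),
\]
with $\mathcal Q_1,\mathcal Q_2$ positive definite and $L$ linear. Then
$\pi E=\{\mathcal Q_1<1\}$, $E_0=\{\mathcal Q_2<1\}$ and
$\det\mathcal Q=\det\mathcal Q_1\det\mathcal Q_2$. Hence, if $\omega_k$ is the
volume of the unit ball of $\R^k$,
\begin{equation}\label{eq:ellipsoid}
 |E_0|=\frac{\omega_n\,\omega_p}{\omega_N}\,\frac{|E|}{|\pi E|}.
\end{equation}

\emph{Step 3: conclusion.}
Let $I$ range over the multi-indices of length at most the step of $\G$; for the
others, both $\tX_{[I]}$ and $X_{[I]}$ vanish. Put
\[
 \EE_\rho=\Big\{\sum\nolimits_Ia_I\,\rho^{|I|}\tX_{[I]}:\
 \sum\nolimits_Ia_I^2<1\Big\}=D_\rho\,\EE_1\subset\mathfrak g .
\]
This is an open ellipsoid centered at $0$, since the $\tX_{[I]}$ span
$\mathfrak g$. By \eqref{eq:A} we have $|A\EE_\rho|=|\EE_1|\,\rho^Q$, and
$\pi(A\EE_\rho)$ is the image of the unit ball under the matrix $W$ with columns
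$\rho^{|I|}X_{[I]}(x)$. By the Cauchy--Binet formula, $\det(WW^T)$ is the sum of
the squares of the $n\times n$ minors of $W$. By \eqref{eq:fk}, the sum of their
absolute values is $\Lambda(x,\rho)/n!$. The number of minors is structural, so
\[
 |\pi(A\EE_\rho)|=\omega_n\sqrt{\det(WW^T)}\approx\Lambda(x,\rho).
\]
Now \eqref{eq:linear} and \eqref{eq:ellipsoid}, with $E=A\EE_\rho$, give
\[
 \mu_{x,x}(\exp\EE_\rho)\approx\frac{\rho^Q}{\Lambda(x,\rho)}.
\]
Finally, $\exp\EE_\rho=D_\rho(\exp\EE_1)$, and $\exp\EE_1$ is a bounded
neighborhood of $0$ which does not depend on $x$. By (G.2) there is a structural
$c\ge1$ such that $\exp\EE_{\rho/c}\subset\tB_\rho\subset\exp\EE_{c\rho}$ for all
$\rho>0$. In view of \eqref{eq:growth}, the proposition follows.
\end{proof}

\section{Global estimates of $\Gamma$ and its derivatives}\label{sec:global}

In this section we prove \eqref{eq:master} and all of Theorem \ref{th:main}
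except (IV). Borrowing a term from \cite{Fo75}, we say that $u$ is \emph{of type
$\alpha$} if it is smooth on $\G\setminus\{0\}$ and $D_\lambda$-homogeneous of
degree $\alpha-Q$. In this case $u\circ\iota$ is of type $\alpha$, and $\tX_iu$
is of type $\alpha-1$. Since $\{\|g\|=1\}$ is compact,
\begin{equation}\label{eq:type}
 |u(g)|\le C_u\,\|g\|^{\alpha-Q}.
\end{equation}
The function $\Gamma_\G$ is positive and of type $2$, so
$\Gamma_\G(g)\approx\|g\|^{2-Q}$. Thus \eqref{eq:master} is the case $\alpha=2$
of \eqref{eq:fiber}. For the derivatives we need one more observation.

\begin{lemma}\label{lem:diff}
Let $u$ be of type $\alpha\le2$, and let $x\ne y$. Then the integral $Tu(x,y)$
converges absolutely, and its derivative in $y$ along the flow of $X_i$ exists
and equals $T(\tX_iu)(x,y)$.
\end{lemma}

\begin{proof}
Convergence follows from \eqref{eq:type} and \eqref{eq:fiber}. Let
$h_\tau=\exp(\tau\tX_i)$, where $|\tau|\le d(x,y)/2$. By \eqref{eq:right},
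\[
 Tu(x,y\cdot h_\tau)=\int_\G u(gh_\tau)\,\dd\mu_{x,y}(g).
\]
We have $\|h_\tau\|\le|\tau|$, and $\|g\|\ge d(x,y)$ on the support of
$\mu_{x,y}$ by \eqref{eq:dist}. So $\|gh_\tau\|\ge\|g\|/2$ there. The
$\tau$-derivative of the integrand is $(\tX_iu)(gh_\tau)$, and it is therefore
bounded by $C\|g\|^{\alpha-1-Q}$ uniformly in $\tau$. This function is
$\mu_{x,y}$-integrable by \eqref{eq:fiber}, so we may differentiate under the
integral sign at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, parts \emph{(I)--(III)} and \emph{(V)}]
(I). Let $u=\tX_{i_1}\cdots\tX_{i_s}\Gamma_\G$, where we also allow $s=0$.
Applying Lemma \ref{lem:diff} $s$ times, and then \eqref{eq:swap}, we find
\[
 X^y_{i_1}\cdots X^y_{i_s}\Gamma(x;y)=Tu(x,y)=T(u\circ\iota)(y,x).
\]
The first equality is the first formula of (I). In the last member $x$ is the
second argument, so $t$ more applications of the lemma give
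\[
 X^x_{j_1}\cdots X^x_{j_t}X^y_{i_1}\cdots X^y_{i_s}\Gamma(x;y)
 =T\big(\tX_{j_1}\cdots\tX_{j_t}(u\circ\iota)\big)(y,x).
\]
This is the third formula. For $s=0$ it is the second, as
$\Gamma_\G\circ\iota=\Gamma_\G$.\smallskip

(II) and (III). Write $d=d(x,y)$. Substituting $\rho=\lambda d$ and using
\eqref{eq:growth}, we obtain
\begin{equation}\label{eq:power}
 \frac1{q-\alpha}\,\frac{d^\alpha}{\Lambda(x,d)}\le
 \int_d^\infty\frac{\rho^{\alpha-1}}{\Lambda(x,\rho)}\,\dd\rho\le
 \frac1{\nu(x)-\alpha}\,\frac{d^\alpha}{\Lambda(x,d)}
 \qquad\text{if $\alpha<\nu(x)$}.
\end{equation}
If $n>2$, then $\nu(x)\ge3$ for every $x$, and (III) follows from
\eqref{eq:master}, \eqref{eq:power} with $\alpha=2$, and \eqref{eq:volume}.

Now let $n\ge2$ and $r\ge1$. Since $\Gamma$ is smooth off the diagonal, its
derivatives in $x$ commute with those in $y$. By (I) and \eqref{eq:swap}, we then
have $Z_1\cdots Z_r\Gamma(x;y)=Tv(x,y)$, where $v$ is one of finitely many
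functions of type $2-r$. For $\alpha=2-r$ we have $\nu(x)-\alpha\ge1$. So
\eqref{eq:type}, \eqref{eq:fiber} and \eqref{eq:power} give
\[
 |Z_1\cdots Z_r\Gamma(x;y)|\le C_r\,\frac{d^{2-r}}{\Lambda(x,d)}.
\]
By \eqref{eq:volume}, this is the estimate in (II). The right-hand side is at
most $C_r\,d^{2-r-q}/f_q$, which tends to $0$ as $|y|\to\infty$.\smallskip

(V). For $\rho\le1$ we have $\Lambda(x,\rho)\le\Lambda(x,1)\rho^2$. So
\eqref{eq:master} gives $\Gamma(x;y)\gtrsim\Lambda(x,1)^{-1}\log(1/d)$ when
$d<1$, and $d\to0$ as $y\to x$.
\end{proof}

\section{The case $n=2$}\label{sec:plane}

From now on $n=2$, and $d$ still stands for $d(x,y)$. We complete the proof of
Theorem \ref{th:main}, and then give the global form of (IV).

\begin{proof}[Proof of Theorem \ref{th:main}, part \emph{(IV)}]
Given a nonempty compact set $K$ and $R>0$, put
\[
 M=\max_{x\in K}\frac{\Lambda(x,R)}{R^2},\qquad b=\frac{R^{2-q}}{(q-2)f_q}.
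\]
Let $x\in K$, and let $y\in\R^2$ satisfy $0<d<R$. The function
$\rho^2/\Lambda(x,\rho)$ is nonincreasing in $\rho$, and
$\Lambda(x,\rho)\ge f_q\rho^q$. Hence
\[
 \frac1M\le\frac{\rho^2}{\Lambda(x,\rho)}\le\frac{d^2}{\Lambda(x,d)}
 \quad\text{for $d\le\rho\le R$},\qquad
 \int_R^\infty\frac{\rho\,\dd\rho}{\Lambda(x,\rho)}\le b\le
 bM\,\frac{d^2}{\Lambda(x,d)}.
\]
Inserting this in \eqref{eq:master}, we get
\begin{equation}\label{eq:log}
 \frac1M\,\log\frac Rd\;\lesssim\;\Gamma(x;y)\;\lesssim\;
 \frac{d^2}{\Lambda(x,d)}\Big(\log\frac Rd+bM\Big).
\end{equation}
Choose $R$ larger than the $d$-diameter of $K$. Then \eqref{eq:log} and
\eqref{eq:volume} give \eqref{eq:IVa}, with $R_1=R$ and $R_2=Re^{bM}$.

Suppose that $f_2(x)>0$. We apply \eqref{eq:log} with $K=\{x\}$ and $R=1$. Since
$d^2/\Lambda(x,d)\le1/f_2(x)$, and $\log(1/d)>\log2$ for $d<1/2$, we obtain
\eqref{eq:IVb} with $\varepsilon(x)=1/2$.

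Suppose that $f_2(x)=0$. Then $\nu(x)\ge3$, and \eqref{eq:master},
\eqref{eq:power} and \eqref{eq:volume} give $\Gamma(x;y)\approx d^2/|B(x,d)|$ for
all $y\ne x$. So \eqref{eq:IVb} holds with no restriction on $d$, and with both
constants independent of $x$. Finally,
$\Lambda(x,d)/d^{\nu(x)}\to f_{\nu(x)}(x)>0$ as $d\to0$. By \eqref{eq:volume},
this proves the last assertion of (IV), with $k=\nu(x)$.
\end{proof}

\begin{theorem}\label{th:plane}
Let $n=2$ and $P(x,\rho)=\sum_{k=3}^qf_k(x)\rho^{k-2}$. For all $x\ne y$ in
$\R^2$,
\[
 \Gamma(x;y)\approx\frac1{f_2(x)}\,\log\Big(1+\frac{f_2(x)}{P(x,d)}\Big),
\]
where the right-hand side is read as $1/P(x,d)$ if $f_2(x)=0$.
\end{theorem}

\begin{proof}
Since $q\ge3$ and $f_q>0$, the function $P(x,\cdot)$ is an increasing bijection
of $(0,\infty)$, and $P\le\rho\,\partial_\rho P\le(q-2)P$. Under the substitution
$w=P(x,\rho)$ we thus have $\dd w/w\approx\dd\rho/\rho$. By \eqref{eq:master},
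\[
 \Gamma(x;y)\approx\int_d^\infty\frac{\dd\rho}{\rho\,(f_2(x)+P(x,\rho))}
 \approx\int_{P(x,d)}^\infty\frac{\dd w}{w\,(f_2(x)+w)},
\]
and the last integral equals the expression in the statement.
\end{proof}

\begin{example}
For $X_1=\partial_{x_1}$ and $X_2=x_1\partial_{x_2}$ we have $q=3$,
$f_2(x)\approx|x_1|$ and $P(x,\rho)\approx\rho$. Therefore
\[
 \Gamma(x;y)\approx\frac1{|x_1|}\,\log\Big(1+\frac{|x_1|}{d(x,y)}\Big)
 \qquad\text{for all $x\ne y$},
\]
with the value $1/d(x,y)$ on the right when $x_1=0$. This formula contains the
logarithmic, power-like and mixed behaviors which are found in
\cite[Example 6.7]{BBB} by means of elliptic integrals.
\end{example}

\end{document}
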